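# Weakly compact approximation in quasi-reflexive and James-type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Odell and Tylli proved that the quasi-reflexive James-type spaces $J(h_j)$, and the dual of James' space, have the weakly compact approximation property (W.A.P.). We show that for every quasi-reflexive space $X$ the W.A.P. of $X$, the W.A.P. of $X^*$ and the inner W.A.P. of $X$ are equivalent. Hence $J(h_j)$ and all its duals have both properties. For separable reflexive $E$ we prove that the vector-valued James space $J_p(E)$ has the W.A.P. if and only if $E$ has the compact approximation property and an equivalent asymptotically uniformly smooth norm of power type $q>p$. Thus $J_p(\ell^q)$ has the W.A.P. exactly when $p<q$. Finally, the dual of James' tree space and the Bochner spaces $L^p(\ell^1)$ fail the W.A.P.*

## 1. Introduction

Let $W(X)$ be the algebra of weakly compact operators on a real Banach space $X$. Following Astala and Tylli [AT], $X$ has the *weakly compact approximation property* (W.A.P.) if, for some $C<\infty$, every weakly compact $D\subset X$ and every $\varepsilon>0$ admit $V\in W(X)$ with
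$$\sup_{x\in D}\|x-Vx\|\le\varepsilon\quad\text{and}\quad\|V\|\le C.\tag{1.1}$$
It has the *inner W.A.P.* (see [T], [OT, section 5]) if every weakly compact operator $U$ defined on $X$ is a norm limit of operators $UV$ with $V\in W(X)$ and $\|V\|\le C$. Equivalently, every weakly compact $K\subset X^*$ and every $\varepsilon>0$ admit $V\in W(X)$ with
$$\sup_{g\in K}\|g-V^*g\|\le\varepsilon\quad\text{and}\quad\|V\|\le C.\tag{1.2}$$
So the inner W.A.P. of $X$ implies the W.A.P. of $X^*$. In general (1.1) and (1.2) are independent: $\ell^1$ satisfies only the first, and $c_0$ only the second.

The closest earlier work is that of Odell and Tylli [OT]. They proved the W.A.P. for James' space $J$ and, more generally, for the quasi-reflexive spaces $J(h_j)$ of Bellenot, Haydon and Odell [BHO]. A separate argument covered $J^*$. They also showed that James' tree space $JT$ fails the property, and Argyros and Tolias [ArT] found quasi-reflexive spaces that fail it. Later papers by Saksman and Tylli [ST] and Bu [Bu] treat nuclear operators, $H^1$ and projective tensor products.

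In section 2 we prove that (1.1) and (1.2) are equivalent for *every* quasi-reflexive space, and that one operator can then be chosen to satisfy both. This strengthens the main theorem of [OT] to a two-sided statement for $J(h_j)$ and all its duals. It answers [OT, Remark 4.6 and Problem 6.17(i)] affirmatively.

In section 3 we consider [OT, Problem 2.4], which asks whether $J_p(E)$ has the W.A.P. for every reflexive $E$. The answer is no, already for $J_2(\ell^2)$, and we determine exactly which separable reflexive $E$ qualify. The same spaces show that the equivalence of section 2 fails when $X^{**}/X\approx\ell^2$. Section 4 gives negative answers to [OT, Problems 5.7 and 6.17(ii), (iii)].

We use the following notation. The set $\mathcal T(X)=I+W(X)$ is convex and closed under products. An operator $T$ is *$\varepsilon$-small* on $D$ if $\|Tx\|\le\varepsilon$ for $x\in D$. If $Z^*$ is separable, we fix a dense sequence $(z_i^*)$ in $B_{Z^*}$ and put
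$$|z|=\sum_i2^{-i}|z_i^*(z)|,\qquad B_Z(\delta)=\{z\in B_Z:|z|\le\delta\}.$$
The norm $|\cdot|$ induces the weak topology on bounded sets, and $B_Z(\delta)$ contains the unit ball of a closed subspace of finite codimension. Mazur's theorem will often be used in this form:

**(M)** If a bounded sequence of continuous functions on a compact space tends pointwise to $0$, then every tail has convex combinations of arbitrarily small uniform norm.

## 2. The W.A.P. is self-dual for quasi-reflexive spaces

In the next three lemmas $X$ is separable and quasi-reflexive, and has the W.A.P. with constant $C\ge1$.

**Lemma 2.1.** *Suppose that the operator $S:Z\to X^{**}$ has norm at most $\varepsilon>0$ on a closed subspace $Z_0$ of finite codimension. Then there is $\delta>0$ with $\|S^*g\|<4\varepsilon$ for all $g\in B_{X^*}(\delta)$.*

*Proof.* Lifting the vertices of a suitable polytope in $Z/Z_0$ gives a compact set $L\subset2B_Z$ with $B_Z\subset3B_{Z_0}+L$. Hence $\|S^*g\|\le3\varepsilon+\sup_{z\in L}|\langle Sz,g\rangle|$ for $g\in B_{X^*}$. The last term tends to $0$ with $|g|$, because $SL$ is compact. $\square$

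We work with pairs $(T,P)$ of operators on $X$. Here $T$ is a candidate for the operator sought, and $P$ is a modification of $T$ with better approximation properties. Call a set $\mathcal C$ of pairs *$\varepsilon$-large* if there is $\delta>0$ such that, for every weakly compact $D\subset B_X(\delta)$, some $(T,P)\in\mathcal C$ has $P$ $\varepsilon$-small on $D$.

**Lemma 2.2.** *Let $\mathcal C$ be $\varepsilon$-large.*

*(i) If $\mathcal C=\bigcup_{m=1}^\infty\mathcal C_m$, then some $\mathcal C_m$ is $\varepsilon$-large.*

*Suppose also that $\mathcal C$ is convex and that $\|P\|\le M$ for $(T,P)\in\mathcal C$.*

*(ii) There is $\delta(\mathcal C)>0$ such that, for every norm compact $H\subset B_{X^*}(\delta(\mathcal C))$, the pairs in $\mathcal C$ with $P^*$ $5\varepsilon$-small on $H$ form a convex $\varepsilon$-large set.*

*(iii) For every $\varepsilon'>0$ there are $\delta'>0$ and a convex $\varepsilon'$-large set $\mathcal C'$ with the following property. If $(T,P')\in\mathcal C'$, then $\|P'\|\le(C+1)M$, and there is $P$ such that $(T,P)\in\mathcal C$ and $(P-P')^*$ is $4C\varepsilon$-small on $B_{X^*}(\delta')$.*

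*Proof.* Let $\delta$ witness that $\mathcal C$ is $\varepsilon$-large. Choose $X_0\subset X$ of finite codimension with $B_{X_0}\subset B_X(\delta)$.

(i) Otherwise there are weakly compact sets $D_m\subset B_X(\delta/m)$ such that no pair in $\mathcal C_m$ has $P$ $\varepsilon$-small on $D_m$. The weakly compact set $\{0\}\cup\bigcup_mD_m$ contradicts the choice of $\delta$.

(ii) For each weakly compact $D\subset B_X(\delta)$ choose $(T_D,P_D)\in\mathcal C$ with $P_D$ $\varepsilon$-small on $D$. Order these sets by inclusion and take an ultrafilter containing the tails. Define $S:X^{**}\to X^{**}$ by $\langle S\xi,g\rangle=\lim_D\langle\xi,P_D^*g\rangle$.

Then $S$ has norm at most $\varepsilon$ on $X_0$. By quasi-reflexivity, $X_0$ has finite codimension in $X^{**}$. Let $\delta(\mathcal C)$ be given by Lemma 2.1.

Take an $\varepsilon/M$-net $h_1,\dots,h_m$ in $H$ and a weakly compact $D_0\subset B_X(\delta)$. In the bidual of $\ell^\infty_m(X^*)$ the vectors $(P_D^*h_i)_i$ converge weak$^*$ to $(S^*h_i)_i$, which has norm less than $4\varepsilon$. By the Hahn–Banach theorem, some convex combination $(T,P)$ of the pairs with $D\supset D_0$ satisfies $\max_i\|P^*h_i\|<4\varepsilon$. Then $P^*$ is $5\varepsilon$-small on $H$, and $P$ is $\varepsilon$-small on $D_0$.

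(iii) Let $\mathcal C'_m$ be the convex set of all pairs $(T,P')$ having the stated property with $\delta'=1/m$. By (i) it suffices to show that $\bigcup_m\mathcal C_m'$ is $\varepsilon'$-large.

Given a weakly compact $D\subset B_X$, choose $V\in W(X)$ with $\|V\|\le C$ and $I-V$ $(\varepsilon'/M)$-small on $D$. Next choose $(T,P)\in\mathcal C$ with $P$ $\varepsilon$-small on the weakly compact set $C^{-1}\overline{VB_X}\cap B_X(\delta)$. The operator $P'=P(I-V)$ is $\varepsilon'$-small on $D$. Moreover, $P-P'=PV$ has norm at most $C\varepsilon$ on $V^{-1}X_0$. Lemma 2.1 shows that $(T,P')\in\mathcal C'_m$ for some $m$. $\square$

Part (ii) only controls norm compact sets. The next lemma will cut a weakly compact set into such pieces.

**Lemma 2.3.** *Let $K\subset X^*$ be convex and weakly compact. There are weak-to-norm continuous maps $\pi_j:K\to K$ such that $\|\pi_jg-g\|\to0$ for each $g\in K$, and $\sup_{g\in K}|\pi_jg-g|\to0$.*

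*Proof.* By Kadec's theorem, $X^*$ has an equivalent locally uniformly rotund norm $N$. Let $\pi_jg$ be the unique minimizer of $N(h)^2+j|h-g|$ over $h\in K$. Then
$$N(\pi_jg)^2+j|\pi_jg-g|\le N(g)^2.$$
This gives the second assertion. It also gives the first, by the Kadec property of $N$.

The minimal value is a $|\cdot|$-continuous function of $g$. Hence, if $g_n\to g$ weakly, every weak cluster point of $(\pi_jg_n)$ is a minimizer for $g$. Thus $\pi_jg_n\to\pi_jg$ weakly. Convergence of the minimal values gives $N(\pi_jg_n)\to N(\pi_jg)$, so the convergence is in norm. $\square$

**Theorem 2.4.** *The following are equivalent for a quasi-reflexive Banach space $X$.*

*(i) $X$ has the W.A.P.*

*(ii) $X$ has the inner W.A.P.*

*(iii) $X^*$ has the W.A.P.*

*(iv) There is $C<\infty$ such that, for all weakly compact $D\subset X$ and $K\subset X^*$ and all $\varepsilon>0$, a single $V\in W(X)$ satisfies both (1.1) and (1.2).*

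*Proof.* The main implication is (i) $\Rightarrow$ (ii). Valdivia [V] showed that if $X^{**}/X$ is separable, then $X$ is the direct sum of a separable space and a reflexive space. We may therefore assume that $X$ is separable.

Let $C\ge1$ be the constant in (1.1), let $K\subset\frac12B_{X^*}$ be convex and weakly compact, and let $\varepsilon>0$. Take $(\pi_j)$ from Lemma 2.3 and put $d_{i,j}=\pi_j-\pi_i$. The sets $d_{i,j}K$ are norm compact. For each $\delta>0$ they lie in $B_{X^*}(\delta)$ once $i$ and $j$ are large.

Choose dense sequences $(\xi_i)$ in $B_{X^{**}}$ and $(g_i)$ in $B_{X^*}$, and put
$$\rho(A)=\sum_i2^{-i}\bigl(\|A^{**}\xi_i\|+\|A^*g_i\|\bigr).$$
This is a separable norm on $L(X)$. The set $\mathcal A=\{T\in\mathcal T(X):\|T\|\le C+1\}$ is $\rho$-complete. Indeed, for a $\rho$-Cauchy sequence $(T_n)$ in $\mathcal A$ there is $T$ with $T_n^*\to T^*$ and $T_n^{**}\to T^{**}$ strongly. Then $(I-T)^{**}$ maps into $X$.

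*Step 1. A tree of large sets.* Fix $\varepsilon_n>0$ with $(6+4C)\sum_{n\ge0}\varepsilon_n\le\varepsilon$, and put $M_n=(C+1)^{n+1}$. We construct a finitely branching tree. A node $t$ of height $n$ carries a convex $\varepsilon_n$-large set $\mathcal C_t$ on which $\|P\|\le M_n$, an integer $j_t$, and a function $\eta_t:K\to[0,\infty)$. For all $j\ge j_t$, $g\in K$ and $(T,P)\in\mathcal C_t$ we require
$$d_{j_t,j}K\subset B_{X^*}(\delta(\mathcal C_t)),\tag{2.1}$$
$$\|T^*d_{j_\emptyset,j}g-P^*d_{j_t,j}g\|\le\eta_t(g).\tag{2.2}$$
At the root take $\mathcal C_\emptyset=\{(T,T):T\in\mathcal A\}$, $\eta_\emptyset=0$ and $j_\emptyset$ large.

Suppose that $t$ has been constructed, and let $a>j_t$. Apply to $\mathcal C_t$, in this order:

- Lemma 2.2(ii), with $H=d_{j_t,a}K$;
- Lemma 2.2(iii), with $\varepsilon'=\varepsilon_{n+1}$, which also provides a number $\delta'$;
- Lemma 2.2(i), to confine $T$ to one of countably many $\rho$-balls of diameter at most $2^{-n}$.

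The result is a convex $\varepsilon_{n+1}$-large set $\mathcal C_{t,a}$. Choose $b=j_{t,a}\ge a$ so large that (2.1) holds for this set and $d_{b,j}K\subset B_{X^*}(\delta')$ for $j\ge b$.

Let $(T,P')\in\mathcal C_{t,a}$, and let $P$ be given by Lemma 2.2(iii). For $j\ge b$,
$$P^*d_{j_t,j}g-P'^*d_{b,j}g=P^*d_{j_t,a}g+P^*d_{a,b}g+(P-P')^*d_{b,j}g.$$
Hence (2.2) holds at $(t,a)$ with
$$\eta_{t,a}(g)=\eta_t(g)+(5+4C)\varepsilon_n+M_n\|d_{a,j_{t,a}}g\|.$$

The last term is weakly continuous on $K$, uniformly bounded, and tends pointwise to $0$ as $a\to\infty$. By (M) there are finitely many $a$ and convex weights $\lambda_{t,a}$ with
$$\sum_a\lambda_{t,a}\eta_{t,a}\le\eta_t+(6+4C)\varepsilon_n.$$
The corresponding nodes $(t,a)$ are the successors of $t$.

*Step 2. Passage to the limit.* Let $w_t$ be the product of the weights along the path to $t$. Then $\sum_{|t|=n}w_t=1$ and $\sum_{|t|=n}w_t\eta_t\le\varepsilon$. Choose a first coordinate $T_t$ of a pair in $\mathcal C_t$, and put $T_n=\sum_{|t|=n}w_tT_t$.

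The sets of first coordinates decrease along the tree, and at height $n\ge1$ they have $\rho$-diameter at most $2^{1-n}$. So $(T_n)$ is $\rho$-convergent to some $T\in\mathcal A$. Taking $j=j_t$ in (2.2), and noting that $j_t\ge|t|$, we get
$$\|T_n^*(g-\pi_{j_\emptyset}g)\|\le\varepsilon+(C+1)\sup_{j\ge n}\|g-\pi_jg\|.$$
Therefore
$$T^*K\subset H_0+\varepsilon B_{X^*},\tag{2.3}$$
where $H_0=T^*\pi_{j_\emptyset}K$ is norm compact.

*Step 3. Removal of the compact part.* There is a net $(T_\alpha)$ in $\mathcal A$ tending strongly to $0$ on $X$. Pass to a subnet so that $T_\alpha^{**}$ converges pointwise weak$^*$ to an operator $S$. Since $S$ vanishes on $X$, it has finite rank. Write $S=\sum_{i=1}^m\zeta_i\otimes\chi_i$ with $\zeta_i\in X^{***}$ and $\chi_i\in X^{**}$.

By Goldstine's theorem, $S$ is a pointwise weak$^*$ limit of operators $R^{**}$, where $R\in L(X)$ has finite rank and $\|R\|\le\sum_i\|\zeta_i\|\|\chi_i\|$. Consider the operators $T_\alpha-R$. They show that for some $C_1$, depending only on $X$, the convex set
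$$\{Q^*:Q\in\mathcal T(X),\ \|Q\|\le C_1\}$$
has $0$ in its weak operator closure. Hence $0$ lies in its strong closure, and some such $Q^*$ is $\varepsilon$-small on $H_0$.

By (2.3), $(TQ)^*$ is $(C_1+1)\varepsilon$-small on $K$. Since $TQ\in\mathcal T(X)$ and $\|TQ\|\le(C+1)C_1$, this proves (ii).

*Step 4. The other implications.* We noted (ii) $\Rightarrow$ (iii) in the introduction. If (iii) holds, then (i) $\Rightarrow$ (iii) applied to $X^*$ gives the W.A.P. for $X^{**}$. It passes to the complemented subspace $X$.

Finally, let $T_1,T_2\in\mathcal T(X)$ be uniformly bounded, with $T_1^*$ small on $K$ and $T_2$ small on $D$. Then $V=I-T_1T_2$ serves in (iv). Clearly (iv) implies (i). $\square$

Let $(h_j)$ be a normalized basis of a reflexive space. The space $J(h_j)$ consists of the null sequences $(a_j)$ for which the norms $\|\sum_{j\le n}(a_{p_j}-a_{q_j})h_{p_j}\|$ are bounded over all $p_1<q_1<\dots<p_n<q_n$. It is quasi-reflexive [BHO, Thm. 4.1] and has the W.A.P. [OT, Thm. 4.4].

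**Corollary 2.5.** *Let $X$ be $J(h_j)$ or any of its iterated duals. Then $X$ has the W.A.P. and the inner W.A.P., and $W(X)$ has a bounded two-sided approximate identity.*

*Proof.* Apply Theorem 2.4 repeatedly. For the last assertion, given $U_1,\dots,U_m\in W(X)$, use (iv) on the closures of $\bigcup_iU_iB_X$ and $\bigcup_iU_i^*B_{X^*}$. $\square$

For $X=J$, the right approximate identity is due to Loy and Willis [LW], and the left one to [OT].

## 3. The spaces $J_p(E)$ that have the W.A.P.

Let $E$ be reflexive and $1<p<\infty$. The space $X=J_p(E)$ consists of the null sequences $x=(x_j)\subset E$ with
$$\|x\|=\operatorname{var}_p(x)=\sup_{k_0<\dots<k_n}\Bigl(\sum_{i=1}^n\|x_{k_i}-x_{k_{i-1}}\|^p\Bigr)^{1/p}<\infty.$$
Write $J_p=J_p(\mathbb R)$, $s_m=e_1+\dots+e_m$, $\mathbf 1=(1,1,\dots)$ and $\varphi\otimes u=(\varphi_ju)_j$. Note that $\|s_m\|=1$.

We use the standard description of the bidual (cf. [W]). The coordinate decomposition of $X$ is shrinking, and $X^{**}=X\oplus(\mathbf 1\otimes E)$. On bounded sets, weak$^*$ convergence is coordinatewise weak convergence. Consequently:

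- a bounded subset of $X$ is relatively weakly compact if all its coordinatewise weak cluster points are null sequences;
- $T\in\mathcal T(X)$ if and only if $T^{**}(\mathbf 1\otimes u)-\mathbf 1\otimes u\in X$ for all $u\in E$.

A separable reflexive space $E$ is *$q$-asymptotically uniformly smooth* ($q$-AUS) if, for some $c$,
$$\limsup_n\|y+w_n\|\le1+ct^q$$
whenever $\|y\|=1$, $w_n\to0$ weakly and $\|w_n\|\le t$.

A tree in $E$ is *weakly null* if the immediate successors of the root, and of each non-terminal node, form a weakly null sequence. Let $\theta_N$ be the infimum of the numbers $c$ such that every weakly null tree of height $N$ in $B_E$ has a branch with $\|u_1+\dots+u_N\|\le c$. We need the following renorming theorem; see [CFL, section 3], and [GKL] for its origin.

**(R)** If $\sup_NN^{-1/r}\theta_N<\infty$, then $E$ has an equivalent $q$-AUS norm for every $1<q<r$.

We also record, by summing two geometric series, that
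$$\sum_{k\in\mathbb Z}2^{-k/p}\min(1,2^k\tau)\le c_p\tau^{1/p},\qquad\tau>0.\tag{3.1}$$

The first lemma is an operator-valued form of L. C. Young's estimate for Stieltjes sums [Y]. Its proof uses the familiar decomposition of a sequence of finite $p$-variation into step functions (cf. [PQ]).

**Lemma 3.1.** *Suppose that $E$ is separable and reflexive, has the compact approximation property, and is $q$-AUS for some $q>p$. Then there are compact operators $R_n$ on $E$, tending strongly to $I$, and $M\in L(X)$ such that $M(s_m\otimes u)=s_m\otimes R_mu$ for all $m$ and $u$.*

*Proof.* By a result of Cho and Johnson [CJ], there is a bounded sequence of compact operators with $R_n\to I$ and $R_n^*\to I$ strongly. We first pass to a subsequence for which
$$\Bigl\|\sum_{i=1}^N(R_{m_i}-R_{m_{i-1}})y_i\Bigr\|\le c_1N^{1/q}\tag{3.2}$$
whenever $m_0<\dots<m_N$ and $y_i\in B_E$.

The $q$-AUS property gives $c_0$ with $\limsup_n\|y+w_n\|^q\le\|y\|^q+c_0$ for all $y$ and all weakly null $(w_n)$ bounded by $2\sup_n\|R_n\|$. The sets $(R_m-R_l)B_E$ tend weakly to $0$ as $l,m\to\infty$. The sums in (3.2) with $m_N\le k$ form a relatively compact set. Hence we can choose the subsequence inductively so that
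$$\|y+(R_m-R_l)w\|^q\le\|y\|^q+c_0+1$$
whenever $y$ is such a sum (or $y=0$), $m>l>k$ and $w\in B_E$. Applying this separately to the odd and the even terms gives (3.2).

For finitely supported $x$ define $(Mx)_j=\sum_{n\ge j}R_n(x_n-x_{n+1})$. Summation by parts gives, for $a<b$ and $y_n=x_n-x_b$,
$$(Mx)_a-(Mx)_b=R_ay_a+\sum_{a<n<b}(R_n-R_{n-1})y_n.$$

Suppose that $\operatorname{var}_p(x_a,\dots,x_b)\le1$. For $k\ge1$ define a step function $y^{(k)}$ by keeping the current value until $y_n$ first differs from it by more than $2^{-k}$, and then restarting with the value $y_n$. It has at most $2^{kp}+1$ steps, and $\|y_n-y_n^{(k)}\|\le2^{-k}$. Put $y^{(0)}=0$.

Then $y^{(k)}-y^{(k-1)}$ has at most $2^{kp+2}$ steps, with values of norm at most $3\cdot2^{-k}$. By (3.2),
$$\Bigl\|\sum_{a<n<b}(R_n-R_{n-1})y_n\Bigr\|\le3c_1\sum_{k\ge1}2^{-k}2^{(kp+2)/q}<\infty.$$
Thus $\|(Mx)_a-(Mx)_b\|\le c_2\operatorname{var}_p(x_a,\dots,x_b)$ in general. Summing $p$-th powers over consecutive intervals gives $\|M\|\le c_2$. $\square$

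The obstruction to approximation comes from the next lemma. It rests on the classical fact that Faber–Schauder series with suitably bounded coefficients are Hölder continuous [Ci]. For $f\in J_p^*$ write $f(\mathbf 1)=\lim_mf(s_m)$.

**Lemma 3.2.** *Let $T\in L(X)$, $u_n\in B_E$, $u_n^*\in B_{E^*}$ and $a_1<b_1<a_2<b_2<\cdots$. Define $f_n\in J_p^*$ by*
$$f_n(\varphi)=u_n^*\bigl(T(\varphi\otimes u_n)_{b_n}-T(\varphi\otimes u_n)_{a_n}\bigr).$$
*If $\limsup_n|f_n(\varphi)|\le\varepsilon\|\varphi\|$ for all finitely supported $\varphi$, then $\limsup_n|f_n(\mathbf 1)|\le3\varepsilon$.*

*Proof.* Otherwise we may assume that $|f_n(\mathbf 1)|\ge3\varepsilon+4\eta$ for some $\eta>0$, and that $f_n\to f$ weak$^*$ with $\|f\|\le\varepsilon$. The basis of $J_p$ is shrinking. After passing to a further subsequence, $\|f_n-f-h_n\|\le\eta$, where $h_n$ is supported on $I_n$ and the intervals $I_1<I_2<\cdots$ partition $\mathbb N$. Since $|h_n(\mathbf 1)|\ge2\varepsilon+3\eta$, we have
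$$|f_n(\varphi)|\ge\eta\quad\text{if }\|\varphi\|\le2\text{ and }\varphi=1\text{ on }I_n.\tag{3.3}$$

Let $N=2^L$. For $1\le n<N$ write $n/N=l2^{-k}$ with $l$ odd, and put
$$\beta_n=2^{-k/p},\qquad\Lambda_n(t)=(1-2^k|t-n/N|)_+,\qquad\varphi_n=\beta_n\sum_m\Lambda_n(m/N)1_{I_m}.$$
Then $\sum_n\beta_n^p=L/2$, and (3.3) gives $|f_n(\varphi_n)|\ge\eta\beta_n$.

At most one tent of each level $k$ is non-zero at a given point. So (3.1) yields
$$\sum_n\beta_n|\Lambda_n(t)-\Lambda_n(t')|\le2c_p|t-t'|^{1/p}.$$
Hence $x_\sigma=\sum_n\sigma_n\varphi_n\otimes u_n$ has norm at most $2c_p$ for every choice of signs $\sigma$. Averaging over the signs,
$$f_n(\varphi_n)=\mathbb E\,\sigma_nu_n^*\bigl((Tx_\sigma)_{b_n}-(Tx_\sigma)_{a_n}\bigr).$$
By Jensen's inequality,
$$\eta^pL/2\le\mathbb E\|Tx_\sigma\|^p\le(2c_p\|T\|)^p.$$
This is false for large $L$. $\square$

**Theorem 3.3.** *Let $E$ be separable and reflexive, and let $1<p<\infty$. Then $J_p(E)$ has the W.A.P. if and only if $E$ has the compact approximation property and an equivalent $q$-AUS norm for some $q>p$.*

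*Proof. Step 1. The conditions are sufficient.* Take $M$ from Lemma 3.1. Since $(I-M)(s_m\otimes u)\to0$, we have $M\in\mathcal T(X)$. With $R_0=0$, the identity $e_j=s_j-s_{j-1}$ gives
$$\|Mx\|\le\sum_j\bigl(\|R_jx_j\|+\|R_{j-1}x_j\|\bigr).\tag{3.4}$$

We combine $M$ with block averages, as in [OT]. Let $D\subset X$ be weakly compact. For fixed $j$, the functions $x\mapsto\|R_jx_i\|+\|R_{j-1}x_i\|$ are weakly continuous on $D$ and tend to $0$ as $i\to\infty$. By (M) there are finite sets $I_1<I_2<\cdots$ and convex combinations $(Ax)_j=\sum_{i\in I_j}\lambda_ix_i$ such that
$$\|R_j(Ax)_j\|+\|R_{j-1}(Ax)_j\|\le2^{-j}\varepsilon,\qquad x\in D.$$

The operator $A$ is an average of maps passing to a subsequence, so $\|A\|\le1$. Also $A^{**}(\mathbf 1\otimes u)=\mathbf 1\otimes u$. Thus $MA\in\mathcal T(X)$ has norm at most $\|M\|$, and it is $\varepsilon$-small on $D$ by (3.4).

*Step 2. A consequence of the W.A.P.* From now on assume that $X$ has the W.A.P. The set
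$$D=\bigcup_k\{\varphi\otimes u:\|\varphi\|\le1,\ \operatorname{supp}\varphi\subset[1,k],\ u\in B_E(1/k)\}$$
is relatively weakly compact, because its cluster points are finitely supported. So there is $C$ such that, for every $\varepsilon>0$, some $T\in\mathcal T(X)$ with $\|T\|\le C$ is $\varepsilon$-small on $D$.

Put $L_au=T^{**}(\mathbf 1\otimes u)_a$. Then
$$T(s_m\otimes u)_a\to L_au\ \text{ weakly as }m\to\infty,\qquad L_au\to u\ \text{ in norm as }a\to\infty.\tag{3.5}$$

*Claim. There are $a$ and $k_0$ such that $I-L_a$ is $4\varepsilon$-small on $B_E(1/k_0)$.*

If not, we can choose successively $a_n$, $u_n\in B_E(1/n)$ and $b_n$ with $\|L_{b_n}u_n-L_{a_n}u_n\|>4\varepsilon$. For norming functionals $u_n^*$, the functionals of Lemma 3.2 satisfy $f_n(\mathbf 1)>4\varepsilon$. They also satisfy $|f_n(\varphi)|\le\varepsilon\|\varphi\|$ when $\operatorname{supp}\varphi\subset[1,n]$. This contradicts the lemma and proves the Claim.

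*Step 3. Smoothness.* Fix a weakly null tree of height $N$ in $B_E$. Apply Step 2 with $\varepsilon=1/(10N^2)$, and put $Qx=(Tx)_a$.

We choose in turn $z_1,u_1,z_2,\dots,u_N,z_{N+1}$, where $(z_i)$ are successive convex blocks of $(s_m)$ and $(u_n)$ is a branch. Take $u_n\in B_E(1/k)$ with $k\ge k_0$ and $k\ge\max\operatorname{supp}z_n$. Take $z_i$ by (3.5) and Mazur's theorem, so that $\|Q(z_i\otimes u_n)-L_au_n\|\le\varepsilon$ for all $n<i$. Then
$$\|Q(z_i\otimes u_n)\|\le\varepsilon\quad(i\le n),\qquad\|Q(z_i\otimes u_n)-u_n\|\le5\varepsilon\quad(i>n).$$

Given a scalar $N\times N$ matrix $(a_{jn})$, put $y_j=\sum_na_{jn}u_n$ and $x=\sum_j(z_{j+1}-z_j)\otimes y_j$. The vector $x$ is an average of step sequences with successive values $0,y_1,\dots,y_N,0$. Estimating $Qx$ gives
$$\Bigl\|\sum_na_{nn}u_n\Bigr\|\le C\operatorname{var}_p(0,y_1,\dots,y_N,0)+\max_{j,n}|a_{jn}|.\tag{3.6}$$
For diagonal matrices this yields, with $C_2=2C+1$,
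$$\Bigl\|\sum_na_nu_n\Bigr\|\le C_2\|(a_n)\|_p.\tag{3.7}$$

We now use (3.6) a second time. For $L\in\mathbb N$ define
$$\kappa(n)=\frac1L\sum_{k=1}^L(1-2^{-k}|n|)_+,\qquad n\in\mathbb Z.$$
Then $\kappa(0)=1$, and (3.1) gives $\|\kappa(\cdot+h)-\kappa\|_p\le4c_p|h|^{1/p}/L$. Take $a_{jn}=\kappa(j-n)$. By (3.7),
$$\|y_j-y_i\|\le4C_2c_p|j-i|^{1/p}/L,\qquad\|y_j\|\le C_2\|\kappa\|_p.$$
So (3.6) implies
$$\theta_N\le CC_2\bigl(4c_pN^{1/p}/L+2\|\kappa\|_p\bigr)+1.$$
Since $L$ is arbitrary, $\theta_N=o(N^{1/p})$.

The sequence $(\theta_N)$ is non-decreasing and satisfies $\theta_{NN'}\le\theta_N\theta_{N'}$. For this standard inequality, fix $c>\theta_N$ and a tree of height $NN'$. Above any node whose height is a multiple of $N$ there are segments of length $N$, with all entries arbitrarily small in $|\cdot|$, whose sums lie in $cB_E$. These sums form a weakly null tree of height $N'$.

As $\theta_{N_0}<N_0^{1/p}$ for some $N_0\ge2$, it follows that $\theta_N=O(N^{1/r})$ for some $r>p$. Now (R) provides the required norm.

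*Step 4. Compact approximation.* Let $\|R\|_e$ be the infimum of the norms of the restrictions of $R$ to subspaces of finite codimension. This seminorm is submultiplicative, and it vanishes exactly on the compact operators.

The operators $u\mapsto T(s_m\otimes u)_a$ from Step 2 have norm at most $C$ and are $\varepsilon$-small on $B_E(1/m)$. By (3.5) and convexity, there is a bounded sequence $R_n\to I$ strongly with $\|R_n\|_e\le\varepsilon$.

On $(B_E,w)$ the function $u\mapsto\|R_nu\|$ is lower semicontinuous, and its upper semicontinuous envelope exceeds it by at most $2\varepsilon$. Hahn's insertion theorem gives continuous functions $\psi_n$ with
$$\|R_nu\|\le\psi_n(u)\le\|R_nu\|+2\varepsilon.$$
Apply (M) to $(\psi_n-1-2\varepsilon)_+$. It follows that every tail of $(R_n)$ has a convex combination of norm at most $1+3\varepsilon$.

Let $(v_i)$ be dense in $E$. Taking $\varepsilon=2^{-k}$, we obtain operators $S_k$ with
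$$\|S_k\|\le1+3\cdot2^{-k},\qquad\|S_k\|_e\le2^{-k},\qquad\|S_kv_i-v_i\|\le2^{-k}\quad(i\le k).$$
The products $S_mS_{m+1}\cdots S_n$ have norm at most $e^3$. They converge strongly as $n\to\infty$ to operators $U_m$, and $U_m\to I$ strongly. Since $U_m=S_m\cdots S_nU_{n+1}$ for every $n$, we have $\|U_m\|_e=0$. Thus the $U_m$ are compact. $\square$

**Corollary 3.4.** *For $1<p,q<\infty$, the space $J_p(\ell^q)$ has the W.A.P. if and only if $p<q$.*

*Proof.* The space $\ell^q$ has a basis and is $q$-AUS. Also $\theta_N\ge N^{1/q}$, whereas the W.A.P. forces $\theta_N=o(N^{1/p})$. $\square$

The inner property behaves differently.

**Theorem 3.5.** *If $E$ is reflexive and infinite-dimensional, then $J_p(E)$ fails the inner W.A.P.*

*Proof.* Choose unit vectors $u_n$ and $u_n^*$ with $u_n^*(u_n)=1$ and $u_n^*\to0$ weakly. The functionals $g_n(x)=u_n^*(x_n)$ are weakly null in $X^*$, since the elements of $X^{**}$ are norm convergent sequences. Suppose that $T\in\mathcal T(X)$ and $\|T^*g_n\|\le\varepsilon$ for all $n$.

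Put $f_{n,b}(\varphi)=u_n^*(T(\varphi\otimes u_n)_b)$. Then $\|f_{n,n}\|\le\varepsilon$. For fixed $n$ and $b\to\infty$, we have $f_{n,b}\to0$ weak$^*$ and $f_{n,b}(\mathbf 1)\to1$.

Choose $n_1<b_1<n_2<\cdots$ so that $f_{n_i,b_i}\to0$ weak$^*$ and $f_{n_i,b_i}(\mathbf 1)\to1$. Lemma 3.2, applied to $f_{n_i,b_i}-f_{n_i,n_i}$, gives $1-\varepsilon\le3\varepsilon$. So $\varepsilon\ge1/4$. $\square$

*Remarks 3.6.* (i) For $1<p<2$ the space $X=J_p(\ell^2)$ has the W.A.P. but not the inner W.A.P., and $X^{**}/X\approx\ell^2$. Hence Theorem 2.4 does not extend to spaces with $X^{**}/X$ separable and reflexive.

(ii) Separability cannot be omitted from Theorem 3.3: if $\Gamma$ is uncountable, then $X=J_p(\ell^q(\Gamma))$ fails the W.A.P. Indeed, suppose that $T\in\mathcal T(X)$ is $\frac14$-small on the relatively weakly compact set
$$\{s_m\otimes y:m\in\mathbb N,\ \|y\|\le1,\ \|y\|_\infty\le1/m\}.$$
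By (3.5), one of the countably many operators $Ry=T(s_m\otimes y)_a$ satisfies $e_\gamma^*(Re_\gamma)>\frac12$ for infinitely many $\gamma$. Take $k\ge m^q$ of these $\gamma$. Averaging over signs gives a vector $y=k^{-1/q}\sum\pm e_\gamma$ with $\|Ry\|>\frac12$, a contradiction.

## 4. $JT^*$ and $L^p(\ell^1)$ do not have the W.A.P.

The space $JT$ has a basis $(f_\alpha)$ indexed by the binary tree. Its norm is $\sup(\sum_iS_i^*(x)^2)^{1/2}$, taken over disjoint segments $S_i$, where $S^*(x)$ is the sum of the coordinates of $x$ in $S$. Hence
$$\Bigl\|\sum_ic_iS_i^*\Bigr\|\le\Bigl(\sum_ic_i^2\Bigr)^{1/2}\tag{4.1}$$
for disjoint segments, finite or infinite. The next proof uses the separability of weakly compact subsets of $JT^*$, which was also exploited in [OT, Example 6.16].

**Theorem 4.1.** *$JT^*$ fails the W.A.P. Consequently $JT$ fails the inner W.A.P.*

*Proof.* For a node $\alpha$ put
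$$\sigma_\alpha=\sum_{\beta\le\alpha}f_\beta^*+\sum_{k\ge1}2^{-k}\sum_{\beta>\alpha,\ |\beta|=|\alpha|+k}f_\beta^*,\qquad h_\alpha=\sigma_{\alpha0}-\sigma_{\alpha1}.$$
By (4.1), the $k$-th term has norm at most $2^{-k/2}$, and $(f_\beta^*)$ is weakly null. Therefore $h_\alpha\to0$ weakly as $|\alpha|\to\infty$. Also $\|h_\alpha\|\ge h_\alpha(f_{\alpha0})=1$.

Let $V\in W(JT^*)$. Its range is separable, because $JT$ is separable. By Baire's theorem on the Cantor set of branches $B$, there are $y\in JT^*$ and a node $\alpha$ such that
$$G=\{B:\|VB^*-y\|\le1/4\}$$
is dense among the branches through $\alpha$.

Fix $\beta\ge\alpha$. Choose one branch of $G$ through each of the $2^k$ descendants of $\beta$ at level $|\beta|+k$. The average of the corresponding functionals agrees with $\sigma_\beta$ up to that level. Its remaining part has norm at most $2^{-k/2}$ by (4.1). These averages therefore converge in norm to $\sigma_\beta$, and $\|V\sigma_\beta-y\|\le1/4$.

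It follows that $\|Vh_\alpha\|\le1/2$, so $\|h_\alpha-Vh_\alpha\|\ge1/2$. Thus (1.1) fails for the weakly compact set consisting of $0$ and all the $h_\alpha$. $\square$

Problem 5.7 of [OT] asks whether either property passes from $E$ to $L^p(E)=L^p([0,1];E)$. Recall that $\ell^1$ has the W.A.P. and that $c_0$ has the inner W.A.P.

**Example 4.2.** *For $1<p<\infty$, the space $L^p(\ell^1)$ fails the W.A.P., and $L^p(c_0)$ fails the inner W.A.P.*

*Proof.* For a dyadic interval $A$ of length $2^{-k}$ put $x_A=|A|^{-1/p}1_A\otimes e_k$. Any sequence of distinct $x_A$ has a subsequence that is a small perturbation of a disjointly supported one, and hence equivalent to the basis of $\ell^p$. So the $x_A$ together with $0$ form a weakly compact set.

Suppose that $V\in W(L^p(\ell^1))$ and $\|x_A-Vx_A\|\le1/2$ for all $A$. Then
$$\langle V(1_A\otimes e_k),1_A\otimes e_k^*\rangle\ge|A|/2.$$
Averaging over signs gives functions $\psi_k=\sum_{|A|=2^{-k}}\pm1_A$ with $\langle V(\psi_k\otimes e_k),\psi_k\otimes e_k^*\rangle\ge1/2$.

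The map $B(f_k)_k=(\int\psi_kf_k)_k$ is a contraction from $L^p(\ell^1)$ to $\ell^1$. By the Schur property, $BV$ is compact. But the $k$-th coordinate of $BV(\psi_k\otimes e_k)$ is at least $1/2$ for every $k$, which is impossible.

The second assertion follows from $L^p(c_0)^*=L^{p'}(\ell^1)$, where $p'$ is the conjugate exponent. $\square$

Two natural questions are not settled here.

*Problems 4.3.* (i) Is there an intrinsic description of the quasi-reflexive spaces that satisfy the conditions of Theorem 2.4? (ii) Can $J_p(E)$ have the W.A.P. for a non-separable reflexive space $E$?
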